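\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Wild arithmetic quotient singularities]{Explicit resolution of wild arithmetic quotient singularities with arbitrary ramification}
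\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arithmetic quotient singularity is a singular point on a model of a curve that becomes smooth after a Galois base change and normalization. Obus and Wewers resolved these singularities when the stabilizer is a $p$-group with weakly ramified action on the special fiber. We determine the resolution graph, in terms of Newton polygons of traces, with no hypothesis on the group or its ramification, and we bound its number of nodes. For $\ZZ/p$ with an arbitrary ramification jump $m$, we say exactly which graphs occur among those with no node of multiplicity divisible by $p^2$. For $m\le p-2$ this is the complete list.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a regular local ring $B$ of dimension $2$. If $B^G$ is not regular, its closed point is a \emph{quotient singularity}, called \emph{wild} when the residue characteristic $p$ divides $|G|$. One would like to read its resolution graph off the action, and to know which graphs occur. This paper treats both questions for \emph{arithmetic} quotient singularities, where $G=\Gal(L/K)$ for an extension of local fields and $G$ acts semilinearly on $B=\OO_L[[T]]$. These are the singularities that appear on the quotient of a smooth model when a curve over $K$ acquires good reduction over $L$.

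In the tame case the graph is a Hirzebruch--Jung chain \cite{CES}. In the wild case it is a tree of rational curves \cite{Lo1}, but it has nodes \cite{IS}. Explicit resolutions are known for special families, such as product actions on two curves \cite{Lo3,Mi} and certain hypersurfaces \cite{LS}. Lorenzini \cite{Lo2} studied arithmetic $\ZZ/p$-quotient singularities on curves with potentially ordinary reduction. Obus and Wewers \cite{OW} then resolved all \emph{weak} wild arithmetic quotient singularities, those for which $G$ is a $p$-group acting faithfully on $k[[T]]$ with trivial second ramification group. They realized the singularity on a model of $\mathbb{P}^1_K$ and described it by Mac Lane valuations. That method reaches only rational singularities, and already for jump $2$ the singularity need not be rational (Remark~\ref{Rrational}). Beyond the weak case, the strongest general result on the graph that we know is Waeterschoot's formula for its Euler characteristic when $G=\ZZ/p$ \cite{Wa}.

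\subsection{Results and techniques}
We first give the resolution graph of \emph{every} arithmetic quotient singularity (Theorem~\ref{Tres}). The group and its ramification are arbitrary, the action on the special fiber need not be faithful, and $K$ may have either characteristic. The input is the common Newton polygon of the series
\[
\Tr(\pi^iT^j)/\pi^iT^j,\qquad 0\le i,j<|G|,
\]
where $\pi$ is a uniformizer of $L$. Each side of positive slope contributes an explicit chain of curves, and the first side of non-positive slope contributes a terminal chain. Each corner gives a polynomial whose roots locate the other branches. At those roots one repeats the computation, as in the Newton--Puiseux algorithm.

It follows that, if $G$ acts faithfully on $k[[T]]$ with ramification groups $G_i$, the graph has at most
\[
\frac{1}{p-1}\sum_{i\ge1}(|G_i|-1)
\]
nodes, whatever the ramification of $L/K$ (Theorem~\ref{Tnodes}). For $G=\ZZ/p$ with jump $m$ this bound is $m$, and for $p=2$ it is attained for every odd $m$ (Example~\ref{Esharp}). We also recover the bound of \cite{OW} in the weak case and extend it to groups with a tame part.

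We then turn to the question of which graphs occur, for $G=\ZZ/p$ and any jump $m$. We attach an explicit graph to each polynomial $\Phi$ of degree $m+1$ for which $dT/\Phi$, suitably scaled, has exact or logarithmic reduction on every cluster of roots. These are exactly the resolution graphs in which no node has multiplicity divisible by $p^2$ (Theorem~\ref{Tclass}).

For example, let $m\le p-2$ and let $s$ be the jump of $L/K$. Then the condition on multiplicities is automatic. The graph has one node, of multiplicity $pm/\gcd(m,s)$, and $\gcd(m,s)+1$ terminal chains, which are given by the residues of a logarithmic differential form (Corollary~\ref{Csmall}). The case $m=1$ is \cite[Corollary 7.13]{OW}. At $m=p-1$ new graphs appear (Example~\ref{Ewild}).

We do not obtain a list of all graphs. For $\ZZ/p$ with a node of multiplicity divisible by $p^2$, and for larger groups (see \cite[Remark 6.9]{OW}), Theorem~\ref{Tres} computes each graph, but we do not characterize the set of graphs that arise.

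Our Newton polygon computes the different function of Cohen--Temkin--Trushin \cite{CTT}, which Waeterschoot \cite{Wa} applied to base change. Proposition~\ref{Pchi} is a form of his Riemann--Hurwitz formula. The trees of exact and logarithmic forms in \S\ref{Sclass}, and the idea of realizing them by patching, come from the work of Green--Matignon \cite{GM} and Henrio \cite{He} on \emph{linear} automorphisms of order $p$ of a $p$-adic disc. Here the action is semilinear, and the jump of $L/K$ plays the part of $v(p)/(p-1)$.

\subsection{Outline}
In \S\ref{Sram} we collect facts about traces in valued fields, and in \S\ref{Saqs} we fix our conventions on resolutions. Trace polygons are introduced in \S\ref{Spoly}. In \S\ref{Sres} we resolve the singularities and count nodes. The classification for $\ZZ/p$ occupies \S\ref{Sclass}.

\subsection{Notation}
The field $K$ is complete for a discrete valuation, with uniformizer $t$ and algebraically closed residue field $k$ of characteristic $p>0$. The extension $L/K$ is finite Galois, with group $G$ and uniformizer $\pi$. We write $[c]$ for the Teichm\"uller lift of $c\in k$. It is fixed by every automorphism that is trivial on $k$.

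\section{Ramification of extensions of valued fields}\label{Sram}

Let $F/F_0$ be a separable extension of degree $n$, let $\nu$ be a valuation of $F$ of residue characteristic $p$, and put $\Lambda=\nu(F_0^\times)$. We call $\nu$ \emph{totally ramified} if $\Lambda$ has index $n$ in $\nu(F^\times)$.

\begin{lem}\label{Ltrace}
If $\nu$ is totally ramified, there is $\delta_\nu\in\nu(F^\times)$ such that, for all $g\in F^\times$,
\[
\nu(\Tr g)\ge\nu(g)+\delta_\nu,\quad\text{with equality if and only if }\nu(g)+\delta_\nu\in\Lambda .
\]
If the values of $b_1,\dots,b_n$ represent the classes modulo $\Lambda$, then $\delta_\nu=\min_i(\nu(\Tr b_i)-\nu(b_i))$.
\end{lem}

\begin{proof}
Define $\delta_\nu$ by the last formula. The $b_i$ form a basis, and $g=\sum c_ib_i$ has $\nu(g)=\min\nu(c_ib_i)$. This gives the inequality. Equality implies $\nu(g)+\delta_\nu\in\Lambda$, so the minimum is attained at exactly one index $i$. If $\nu(g)+\delta_\nu\in\Lambda$, then $c_ib_i$ is the dominant term of $g$, and its trace dominates the other traces.
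\end{proof}

\begin{lem}\label{Lorderp}
Suppose in addition that $F/F_0$ is Galois with group $H$.
\begin{enumerate}[(i)]
\item If $H=\langle\sigma\rangle$ has order $p$, then $\delta_\nu=(p-1)\iota_\nu$, where $\nu(\sigma g/g-1)\ge\iota_\nu$ for all $g$, with equality if and only if $\nu(g)\notin\Lambda$.
\item In general $\delta_\nu$ is unchanged when $H$ is replaced by a Sylow $p$-subgroup, and it is divisible by $p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nu(g)\notin\Lambda$, and let $\Theta$ be the minimal polynomial of $g$. The elements $g^i/\Theta'(g)$, $0\le i<p$, represent all classes and have traces $0,\dots,0,1$. Hence $\delta_\nu=\nu(\Theta'(g)/g^{p-1})=(p-1)\nu(\sigma g/g-1)$. An element $g$ with value in $\Lambda$ is an invariant plus a term which is zero or has larger value outside $\Lambda$. This gives the strict inequality.

(ii) By Lemma~\ref{Ltrace}, $\delta_\nu$ is additive in towers. It vanishes for an extension of degree prime to $p$, as $\Tr(1)$ is then a unit. Now filter a Sylow subgroup with quotients of order $p$.
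\end{proof}

Let $v\colon F^\times\twoheadrightarrow\ZZ$ be an $H$-invariant discrete valuation, with ramification index $e$ and different exponent $d$. Then
\begin{equation}\label{Ediff}
\delta(v):=\min_g\,(v(\Tr g)-v(g))=d-e+1
\end{equation}
by \cite[III, Proposition 7]{Se}. This is the logarithmic different. Below, $\nu$ will always be the composite of such a $v$ with an invariant discrete valuation of its residue field, and will have residue field $k$. All rings involved are excellent, so the degree formula holds at both steps and $\nu$ is totally ramified. The first coordinate of $\delta_\nu$ is $\delta(v)$.

\section{Arithmetic quotient singularities}\label{Saqs}

\subsection{}
The resolution graph of a singularity depends only on its completed local ring, and one may assume that $G$ is the stabilizer of a point above it \cite[Proposition 3.5, Remark 3.8]{OW}. So we work with formal germs throughout.

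\begin{defn}
An \emph{arithmetic quotient singularity} is $X=\Spec B^G$, where $G$ acts on $B=\OO_L[[T]]$ extending its action on $\OO_L$. It is \emph{strict} if $G$ acts faithfully on $k[[T]]$. In that case $G_i$ denotes the lower ramification filtration of this action.
\end{defn}

The action on $\Spec B[1/\pi]$ is free, since $B[1/\pi]=B^G[1/t]\otimes_KL$.

\subsection{}
A \emph{resolution} is a proper birational map $X^*\to X$ with $X^*$ regular and with reduced special fiber a strict normal crossing divisor. Its \emph{graph} has a vertex for each component $E$ of the special fiber, labeled by its multiplicity $M_E$. The strict transform of the special fiber of $X$ is the \emph{root}. The other self-intersections are determined by
\begin{equation}\label{Eself}
M_E\,E^2=-\sum_{E'\text{ adjacent to }E}M_{E'}.
\end{equation}
Our graphs will be trees of projective lines. The \emph{minimal} resolution is obtained from any other by contracting $(-1)$-curves of valency at most $2$. A \emph{node} is a vertex of valency at least $3$ in the minimal resolution.

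A \emph{branch} $U$ is the part of a graph beyond an edge, as seen from the root. Put
\[
\chi(U)=\sum_{E\in U}M_E(\val(E)-2).
\]
A branch of the minimal resolution with no node is a \emph{terminal chain}. If it is attached at a vertex of multiplicity $M_0$, its multiplicities $M_0>M_1>\dots>M_l$ are determined by $M_1$, through $M_{i+1}\equiv-M_{i-1}\pmod{M_i}$. Moreover $M_l=\gcd(M_0,M_1)$ and $\chi=-M_l$.

\begin{lem}\label{Lbranch}
In any resolution, a branch with $\chi\ge0$ contains a node.
\end{lem}

\begin{proof}
This holds in the minimal resolution. A blow-up does not change $\chi$ of the existing branches. The new branch either has the same $\chi$ and the same nodes as an old one, or is a single curve with $\chi<0$.
\end{proof}

\subsection{}\label{Storic}
Let $C\subset\mathbb{R}^2$ be a strictly convex rational cone of dimension $2$, and let $\Lambda\subset\ZZ^2$ have finite index. The \emph{chain of $(C,\Lambda)$} is the sequence $\xi_0,\dots,\xi_l$ of points of $\Lambda^\vee$ on the compact part of the boundary of the convex hull of $(C\cap\Lambda^\vee)\setminus\{0\}$. Consecutive points form a basis of $\Lambda^\vee$.

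A noetherian local ring $S$ of dimension $2$ is \emph{toric of type $(C,\Lambda)$} if there is a monoid homomorphism $\lambda\mapsto x_\lambda$ from $C^\vee\cap\Lambda$ to $S$ such that the $x_\lambda$ with $\lambda\ne0$ generate $\mm_S$. Then $S$ is log regular, and we use the following consequence of \cite[\S10]{Ka}. The minimal resolution of $S$ has a chain of projective lines $\xi_1,\dots,\xi_{l-1}$ of self-intersection at most $-2$. This chain joins the strict transforms $\xi_0,\xi_l$ of the two boundary curves, which are regular. All crossings are normal, and $x_\lambda$ vanishes to order $\langle\xi_i,\lambda\rangle$ along $\xi_i$.

\section{Trace polygons}\label{Spoly}

\begin{defn}
A \emph{marked ring} is a triple $(R,H,u)$. Here $R$ is a complete regular local ring of dimension $2$ with residue field $k$, and $u\in\mm_R\setminus\mm_R^2$. The finite group $H$ acts on $R$, trivially on $k$, preserves $uR$, and acts freely on $\Spec R[1/u]$.
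\end{defn}

The basic example is $(B,G,\pi)$. Fix a marked ring, let $n=|H|$ and $F=\Frac R$, and choose $w$ with $\mm_R=(u,w)$. Write $z^\lambda=u^{\lambda_1}w^{\lambda_2}$ for $\lambda\in\ZZ^2$.

For $\beta\ge0$, let $v_\beta$ be the monomial valuation with $v_\beta(u)=1$ and $v_\beta(w)=\beta$. If $\beta=r/q>0$ in lowest terms, then $qv_\beta$ is the order of vanishing along a projective line $E_\beta$ on a toric modification, with coordinate $\tau=w^q/u^r$. Let $E_0$ and $E_\infty$ be the curves $u=0$ and $w=0$. For rational $\beta$, let $\nu_\beta^+(g)\in\ZZ^2$, resp.\ $\nu_\beta^-(g)$, be the exponent of the dominant monomial of $g$ for $v_{\beta'}$, with $\beta'$ slightly larger, resp.\ smaller, than $\beta$. These are valuations of rank two.

We write $C=[\beta_0,\beta_1]$ for the cone spanned by $(1,\beta_0)$ and $(1,\beta_1)$, the latter being replaced by $(0,1)$ if $\beta_1=\infty$. Let $R_C$ be the local ring at the fixed point of the corresponding toric chart. It is normal, with boundary curves $E_{\beta_0}$ and $E_{\beta_1}$.

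Let $b\in\{1,2,\dots,\infty\}$ be maximal such that $\sigma w\in wR+u^bR$ for all $\sigma\in H$. If $\beta_1\le b$, all quotients $\sigma z^\lambda/z^\lambda$ are units of $R_C$. So $v_\beta$ and $\nu_\beta^-$ are $H$-invariant for $\beta\le b$, and $\nu_\beta^+$ is $H$-invariant for $\beta<b$.

\begin{defn}
The \emph{trace polygon} is the concave piecewise linear function
\[
\delta(\beta)=\min_{0\le i,j<n}\bigl(v_\beta(\Tr u^iw^j)-i-j\beta\bigr),\qquad 0\le\beta\le b .
\]
Suppose that $\delta(\beta)=c+\mu\beta$ on one of its sides. The integer $\mu$ is the \emph{slope} of the side. The \emph{lattice} $\Lambda\subset\ZZ^2$ of the side is generated by $n\ZZ^2$ and the vectors $(i+c,j+\mu)$, for those $(i,j)$ that attain the minimum along the side.
\end{defn}

\begin{lem}\label{Lpolygon}
Let $\nu=\nu_\beta^\pm$ be invariant, and let $(c,\mu)$ and $\Lambda$ belong to the side to the right, resp.\ left, of $\beta$. Then $\delta_\nu=(c,\mu)$ and $\nu(F^H\setminus0)=\Lambda$. Moreover $\delta(\beta)$ is bounded above.
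\end{lem}

\begin{proof}
The value group $\Lambda_\nu$ of $F^H$ contains $n\ZZ^2$. So the monomials $u^iw^j$ with $0\le i,j<n$ meet every class modulo $\Lambda_\nu$. By Lemma~\ref{Ltrace}, $\delta_\nu=(c,\mu)$, and $\Lambda_\nu$ is generated by $n\ZZ^2$ and the $(i+c,j+\mu)$ with $(i,j)$ attaining the minimum next to $\beta$.

Now let $\beta$ be interior to the side. A concave function which is at least $\delta$ on the side, and equals $\delta$ at $\beta$, equals $\delta$ on the whole side. Hence $\Lambda_\nu=\Lambda$ for interior $\beta$. Since $\nu_\beta^\pm$ agrees on finitely many given elements with $\nu_{\beta'}^\pm$ for nearby $\beta'$ on that side, the same holds at the ends.

Since the action on $R[1/u]$ is free, some $g_0\in R[1/u]$ has trace $1$. Then $\delta(\beta)\le-v_\beta(g_0)$, which is bounded.
\end{proof}

In particular the first slope, which we call the \emph{slope of the marked ring}, does not depend on $w$.

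\begin{prop}\label{Ptoric}
Let $0\le\beta_0<b$ be rational, and let $\mu$ and $\Lambda$ belong to the side to its right. Let $C=[\beta_0,\beta_1]$, where either
\begin{enumerate}[(a)]
\item $\beta_1\le b$ is rational and $\delta$ is linear on $[\beta_0,\beta_1]$, or
\item $\beta_1=\infty$ and $\mu\le0$.
\end{enumerate}
Then $R_C^H$ is toric of type $(C,\Lambda)$, and $x_{(a,0)}$ is $u^a$ times a unit for $(a,0)\in\Lambda$, $a\geq 0$.
\end{prop}

\begin{proof}
Let $\nu=\nu_{\beta_0}^+$. For $\lambda\in\Lambda$ put $g_\lambda=\Tr(z^{\lambda-\delta_\nu})$, so that $\nu(g_\lambda)=\lambda$.

In case (a), $g_\lambda/z^{\lambda-\delta_\nu}$ lies in $R_C$. By Lemma~\ref{Ltrace}, $g_\lambda/z^\lambda$ has no pole along $E_{\beta_0}$ or $E_{\beta_1}$. So it lies in $R_C$, and it is a unit because its $\nu$-value is $0$. Put $x_\lambda=g_\lambda$ on a basis of $\Lambda$ and extend multiplicatively.

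In case (b), $g_\lambda\in R[1/u]$ whenever $\lambda_2\ge0$, because $\mu\le0$. Choose a basis $(a,0),\lambda'$ of $\Lambda$ with $a>0$ and $\lambda'_2>0$, put $x_\lambda=g_\lambda$ on it, and extend multiplicatively. As before, $x_{(a,0)}/u^a$ is a unit of $R_C$. An element $\lambda\in C^\vee\cap\Lambda$ has a non-negative coefficient on $\lambda'$. So $x_\lambda$ lies in $R_C[1/u]$, and it has no pole along $E_{\beta_0}$. Hence $x_\lambda\in R_C$.

In both cases $S=R_C^H$ contains the $x_\lambda$ with $\lambda\in C^\vee\cap\Lambda$, and $\nu(S\setminus0)=C^\vee\cap\Lambda$. Let $I$ be the ideal generated by those with $\lambda\neq0$. Let $S_i\subset S$ consist of the elements vanishing to order at least $i$ along $E_{\beta_0}$.

The normalization of $S/S_1$ is a discrete valuation ring with residue field $k$, and some $x_\lambda$ is a uniformizer of it. By Nakayama's lemma, $S/S_1$ equals its normalization. Each nonzero $S_i/S_{i+1}$ is therefore free of rank one over $S/S_1$, generated by the $x_\lambda$ of least value in it. Thus $\mm_S\subset I+S_i$ for all $i$. Finally, let $\lambda\ne0$ lie on the edge of $C^\vee$ orthogonal to the ray $\beta_1$. Then $x_\lambda$ vanishes only along $E_{\beta_0}$, so $x_\lambda S=S_i$ for some $i$. Hence $I=\mm_S$.
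\end{proof}

Now fix a rational $\beta=r/q$ with $0<\beta\le b$, and put $v=qv_\beta$. Let $\delta^-$, $\mu^-$ and $\Lambda^-$ belong to the side to the left of $\beta$. Consider a point $Q$ of $E_\beta$ given by $\tau=c$, where $c\in k^\times$, or $c\in k$ if $\beta=b$. The toric modification is regular at $Q$. Its completed local ring there, with the stabilizer $H_Q$ and a monomial $u_1$ with $v(u_1)=1$, is a marked ring. Let $\mu_Q$ be its slope, $\Lambda_Q$ its first lattice, and $\nu_Q$ its valuation $\nu_0^+$.

The ramification index $e$ of $v$ is given by $v(z^{\Lambda^-})=e\ZZ$. Choose $\lambda\in\Lambda^-$ with $v(z^\lambda)=e$ and $\lambda_2\ge\mu^-$. Write the leading form of $\Tr(z^{\lambda-\delta^-})$ along $E_\beta$ as a monomial times a polynomial $h_\beta(\tau)$.

\begin{prop}\label{Pregular}
If $c\ne0$ and $h_\beta(c)\ne0$, then $\mu_Q\le0$, and the quotient and the image of $E_\beta$ are regular at the image of $Q$.
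\end{prop}

\begin{proof}
Let $g=z^{\lambda-\delta^-}\in R[1/u]$. Then $\Tr g$ is $u_1^e$ times a unit at $Q$. We have $\Tr g=\Tr_{H_Q}g'$, where $g'$ is a sum of conjugates of $g$. Thus $\nu_Q(g')\ge(v(g),0)$. The group $H_Q$ contains the inertia group of $v$, so $e$ and $\delta(v)$ are the same for $H_Q$ as for $H$. Lemma~\ref{Ltrace} gives
\[
(e,0)\ge(v(g),0)+(\delta(v),\mu_Q)=(e,\mu_Q).
\]
So $\mu_Q\le0$. Also $(e,0)\in\Lambda_Q$, and all first coordinates in $\Lambda_Q$ are multiples of $e$. Hence $\Lambda_Q$ is a product lattice, and Proposition~\ref{Ptoric}(b) concludes.
\end{proof}

For a lattice $\Lambda$, let $\ell(\Lambda)$ be the least positive second coordinate of its elements.

\begin{prop}\label{Pdrop}
If $H_Q=H$, then $q(\mu_Q-1)\le\mu^--1$. If moreover $\mu_Q=\mu^-=1$, then $\ell(\Lambda_Q)\le\ell(\Lambda^-)/q$.
\end{prop}

\begin{proof}
Take $\lambda\in\Lambda^-$ with $\lambda_2\ge\mu^-$, and write $\lambda_2-\mu^-=j+ql$ with $0\le j<q$. For a suitable $i$, the element $g=u^iw^j(w^q-[c]u^r)^l$ has $\nu_\beta^-(g)=\lambda-\delta^-$. So the leading form of $\Tr g\in R[1/u]$ along $E_\beta$ is a polynomial of degree $\lambda_2$ in $w$. It therefore vanishes at $Q$ to order at most $\lambda_2/q$. By Lemma~\ref{Ltrace} for $\nu_Q$, it vanishes to order at least $l+\mu_Q$. Hence $q\mu_Q\le j+\mu^-\le q-1+\mu^-$.

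If $\mu_Q=\mu^-=1$, take $\lambda_2=\ell(\Lambda^-)$. All the inequalities are then equalities, so $\lambda_2/q$ is the second coordinate of $\nu_Q(\Tr g)\in\Lambda_Q$.
\end{proof}

\section{Resolution of arithmetic quotient singularities}\label{Sres}

\subsection{General resolution results}

\begin{constr}\label{Constr}
Given a marked ring, choose $w$ and form the trace polygon. Let $\beta^*$ be the first point of $[0,b)$ with slope at most $0$ to its right, and let $\beta^*=b$ if there is none. By Lemma~\ref{Lpolygon}, $\beta^*$ is finite. Let $0=\beta_0<\dots<\beta_l=\beta^*$ be the ends of the sides up to $\beta^*$.
\begin{enumerate}
\item Extract the curves $E_{\beta_1},\dots,E_{\beta_l}$ by a toric modification.
\item Record each cone $[\beta_{i-1},\beta_i]$ with the lattice of its side.
\item If $\beta^*<b$, record the cone $[\beta^*,\infty]$ with the lattice of the side to the right of $\beta^*$.
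\item Consider the nonzero roots of $h_{\beta_i}$ on each $E_{\beta_i}$, together with the point $\tau=0$ of $E_b$ if $\beta^*=b$. For each $H$-orbit that meets this set, repeat the construction with the marked ring at one of its points.
\end{enumerate}
\end{constr}

Every recorded cone with finite endpoints has slope at least $1$.

\begin{thm}\label{Tres}
Let $X=\Spec B^G$ be any arithmetic quotient singularity. Construction~\ref{Constr}, applied to $(B,G,\pi)$ or to any other marked ring, stops after finitely many steps, for all choices. The graph of a resolution of $X$ is obtained as follows.
\begin{itemize}
\item Take the root and one vertex for each curve extracted in the construction.
\item For each recorded pair $([\beta,\beta'],\Lambda)$, attach its chain $\xi_0,\dots,\xi_l$. Identify $\xi_0$ with $E_\beta$. Identify $\xi_l$ with $E_{\beta'}$ if $\beta'<\infty$, and omit $\xi_l$ otherwise.
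\item Give $\xi_i$ the multiplicity $\langle\xi_i,(\ord_ut,0)\rangle$, where $u$ belongs to the marked ring at which the pair was recorded.
\end{itemize}
The graph is a tree, all exceptional curves are projective lines, and their self-intersections are given by \eqref{Eself}. Contracting $(-1)$-curves of valency at most $2$ gives the minimal resolution.
\end{thm}

\begin{proof}
If the construction does not stop, there is an infinite sequence of marked rings $(R_i,H_i,u_i)$, each coming from a point on a curve $E_{\beta}$, $\beta=r_i/q_i$, of the preceding one. Their slopes $\mu_i$ are at least $1$. We may assume that $H_i$ is constant. Proposition~\ref{Pdrop} and concavity give $\mu_{i+1}\le\mu^-\le\mu_i$, so we may assume that all these slopes equal one integer $\mu$. Then $\beta$ is the end of the first side, and $\Lambda^-$ is the first lattice of $R_i$.

If $\mu\ge2$, Proposition~\ref{Pdrop} gives $q_i=1$. If $\mu=1$, it shows that the positive integer $\ell$ of the first lattice drops by a factor of at least $q_i$ at each step. So in both cases $q_i=1$ for large $i$, and we can take $u_{i+1}=u_i$. From then on, the logarithmic different of the curve $u_i=0$ grows by $\mu\beta\ge1$ at each step. But it is at most the pole order of a fixed element of trace $1$, and this order is bounded because $u_i$ no longer changes. This is a contradiction.

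The modifications are normalized blow-ups of $H$-stable ideals primary to the maximal ideal. Performing them at all points of the relevant $G$-orbits gives an equivariant modification $Y$ of $\Spec B$. The completed local rings of $Y/G$ are the invariants of those of $Y$ under the stabilizers. A closed point of the special fiber of $Y/G$ either belongs to a recorded cone, where Proposition~\ref{Ptoric} applies, or is covered by Proposition~\ref{Pregular}. Resolving the toric points as in \S\ref{Storic} gives the stated graph. The multiplicities are as stated because $t$ is a power of $u$ times a unit in each marked ring. The images of the curves $E_\beta$ are regular, hence projective lines by L\"uroth's theorem.
\end{proof}

\subsection{Nodes}

\begin{prop}\label{Pchi}
Let $(R,H,u)$ be the marked ring at a regular point of an equivariant normal modification of $\Spec B$, lying on only one component of the special fiber. Take a resolution of $X$ that is given there by Construction~\ref{Constr}. If a branch $U$ begins with an edge in the chain of a side of slope $\mu\ge1$ of this marked ring, then
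\[
\chi(U)=\frac{\ord_ut}{|H|}\,(\mu-1).
\]
\end{prop}

\begin{proof}
Let $D$ be the reduced special fiber of the resolution $X^*$, and let $\phi\colon Y^*\to X^*$ be its normalization in $\Frac B$. Write $\alpha(v)$ for the log discrepancy over $\Spec B$ of a component $E_v$ of the special fiber of $Y^*$. The map $\phi$ is \'etale on the generic fiber, so \eqref{Ediff} gives
\[
\phi^*(K_{X^*}+D)\sim\sum_v(\alpha(v)-\delta(v))E_v .
\]
Thus $K_{X^*}+D$ is numerically equivalent to $Z=\sum_E\alpha_EE$, where $\alpha_E=(\alpha(v)-\delta(v))/e(v)$ for $v$ above $E$. By adjunction, $Z\cdot E=\val(E)-2$ for every exceptional curve $E$.

Let $U$ begin with the edge from $E$ to $E'$, and put $D_U=\sum_{E''\in U}M_{E''}E''$. By \eqref{Eself}, $D_U$ has intersection number $M_{E'}$ with $E$, $-M_E$ with $E'$, and $0$ with all other components. So
\[
\chi(U)=Z\cdot D_U=\alpha_EM_{E'}-\alpha_{E'}M_E .
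\]
For a curve $\xi$ in the chain we have $M_\xi=\langle\xi,(\ord_ut,0)\rangle$ and $\alpha_\xi=\langle\xi,(\alpha(\ord_u)-c,\,1-\mu)\rangle$, where $\delta=c+\mu\beta$ on the side. Consecutive vectors of the chain have determinant $1/|H|$, and the formula follows.
\end{proof}

\begin{thm}\label{Tnodes}
Let $X$ be an arithmetic quotient singularity, and let $\mu_0$ be the slope of $(B,G,\pi)$.
\begin{enumerate}[(i)]
\item If $\mu_0\le0$, there is no node. Otherwise the exceptional curves form a branch with $\chi=\mu_0-1$, every node has multiplicity divisible by $p$, and the number of nodes is between $1$ and $\mu_0/(p-1)$.
\item If $X$ is strict, then $\mu_0=\sum_{i\ge1}(|G_i|-1)$.
\item If $X$ is strict, $G_2=1$ and $|G_1|=p^a$, there are at most $a$ nodes, and they lie on one path from the root.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first claim is Proposition~\ref{Ptoric}(b). If $\mu_0\ge1$, Proposition~\ref{Pchi} gives the value of $\chi$, and Lemma~\ref{Lbranch} gives a node.

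Let $E$ be a node, of multiplicity $M$. In the resolution of Theorem~\ref{Tres}, the edge entering $E$ belongs to a side of some marked ring $(R,H,u)$, with slope $\mu\ge1$, lattice $\Lambda$ and valuation $\nu$. By Lemma~\ref{Lorderp}(ii), $\mu\ge p-1$. As $|H|$ divides $\ord_ut=|G|\ord_u\pi$, the branch $U$ beginning at $E$ has
\begin{equation}\label{Elower}
\chi(U)\ge p-2 .
\end{equation}

Suppose that $p\nmid M$. Then $\nu(t)=|G|\nu(\pi)$ is not in $p\Lambda$, so $\nu(\pi)$ generates the $p$-part of $\ZZ^2/\Lambda$. By Lemmas~\ref{Ltrace} and~\ref{Lorderp}(ii), $\delta_\nu$ is then computed from the traces of powers of $\pi$ under a Sylow subgroup. These traces lie in $L$, so $\mu=0$, a contradiction. Thus $p\mid M$.

We now work in the minimal resolution. We show by induction that a branch $U$ with $n\ge1$ nodes satisfies $\chi(U)+1\ge(p-1)n$. Let its first node have multiplicity $M$, and let the branches $U_j$ leaving that node consist of $l_0$ terminal chains and $l_1$ others. Then $l_0+l_1\ge2$ and
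\begin{equation}\label{Erec}
\chi(U)=M(l_0+l_1-1)+\sum_j\chi(U_j).
\end{equation}
A terminal chain has $\chi(U_j)=-M'$ for a proper divisor $M'$ of $M$, and $M-M'\ge p-1$ since $p\mid M$. If $l_1=0$, the claim is \eqref{Elower}. If $l_1\ge1$, then \eqref{Erec} and induction give
\[
\chi(U)+1\ge(p-1)(n-1)+(M-1)(l_1-1)+(p-1)l_0\ge(p-1)n .
\]

(ii) The powers of $T$ represent the classes modulo the first lattice. So $\mu_0$ is the logarithmic different of $k((T))/k((T))^G$, which is given by \cite[IV, Proposition 4]{Se}.

(iii) We may assume $a\ge1$. For a branch $U$, let $N(U)$ be the greatest common divisor of the multiplicities at the ends of its first edge. It is constant along chains. The valuation $\ord_\pi$ is unramified for $G_1$, and an invariant uniformizer $\pi g$ has $g\bmod\pi$ invariant under $G_1$. So the first lattice for $G_1$ is $\ZZ\times p^a\ZZ$, and $(|G|/p^a,0)$ lies in the first lattice for $G$. Hence the branch of all exceptional curves has $p^a\mid N$, and it has $\chi=p^a-2$.

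Suppose that $U$ has $\chi(U)\le N(U)-2$ and at least two nodes. By \eqref{Elower} and \eqref{Erec}, $\chi(U)\ge M(l_1-1)+l_0M/2$. Since $N(U)\mid M$, this forces $l_0=l_1=1$, $M=N(U)$ and $\chi(U)\ge N(U)/2$. For the whole graph the last inequality gives $N=p^a$. By \eqref{Eself}, the two branches leaving the first node have the same invariant $N'$, a proper divisor of $M$. The one with a node has $\chi=\chi(U)-M+N'\le N'-2$. So the hypothesis passes to it, with a smaller power of $p$. A branch with a node has $\chi\geq0$, hence $N\geq2$, and the claim follows.
\end{proof}

\section{Classification of arithmetic $\ZZ/p$-quotient singularities}\label{Sclass}

Let $G=\langle\sigma\rangle$ have order $p$. Normalize $v(\pi)=1$, and put $\epsilon=\sigma\pi/\pi-1$. Then $s=v(\epsilon)$ is the jump of $L/K$, and $(p-1)s\le v(p)$. A strict singularity has \emph{jump} $m$ if $\sigma T-T$ has order $m+1$ modulo $\pi$. This $m$ is prime to $p$.

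\subsection{Admissible polynomials}
For $p\nmid N$ put $L_N=L(\pi^{1/N})$, with compatible roots, and let $\tilde L=\bigcup L_N$. The automorphism $\sigma$ extends to $\tilde L$ with order $p$ and commutes with $\Gal(\tilde L/L)$.

The disc $\DD=\DD(a,\rho)=\{v(T-a)\ge\rho\}$ has \emph{depth} $\rho$ and Gauss valuation $v_\DD$. It is \emph{tame} if $a\in\tilde L$ and $\rho\in\ZZ_{(p)}$. In this section its coordinate is $\tau=(T-a)/\pi^\rho$. If a tame disc, or one of its residue classes, has $N$ conjugates over $L$, then averaging gives a center $a\in L_N$. For such a disc and center, let $q$ be the denominator of $N\rho$. The stabilizer of the disc acts on $\tau$ through the $q$-th roots of unity. If $q>1$, we call the class $\tau=0$ \emph{central}. Every other class has $Nq$ conjugates.

Let $\Phi\in\OO_L[T]$ have degree $m+1\geq2$, a unit leading coefficient, and distinct roots in the maximal ideal of $\tilde L$. A \emph{cluster disc} is the smallest disc containing some two roots. Its \emph{parent} is the next larger cluster disc, or $\DD(0,0)$ if there is none. Put $\iota_\DD=v_\DD(\Phi)-\rho$. On $\DD$, the form $\pi^{\iota_\DD-s}\epsilon\,dT/\Phi$ has a nonzero reduction $\omega_\DD$. This is $d\tau$ divided by a polynomial.

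\begin{defn}\label{Dadm}
The polynomial $\Phi$ is \emph{admissible} if, for each cluster disc $\DD$, either $\iota_\DD<s$ and $\omega_\DD$ is exact, or $\iota_\DD=s$ and $\omega_\DD$ is logarithmic. In the second case $\DD$ is an \emph{end disc}. The graph $\GG(\Phi)$ has a root of multiplicity $p$, and the following parts for each conjugacy class of cluster discs $\DD$, with invariants $\rho,N,q$.
\begin{enumerate}[(a)]
\item A node of multiplicity $pNq$.
\item A chain from the parent, of depth $\rho_0$, to this node. Its multiplicities are $pNx$, where $(x,y)$ runs through the chain of $([pN\rho_0,pN\rho],\ZZ^2)$.
\item If $\DD$ is an end disc, a terminal chain for each orbit of non-central poles of $\omega_\DD$. Its first multiplicity is $0$ modulo $Nq$, and is the residue of the pole modulo $p$.
\item If $q>1$ and the central class contains no cluster disc, one more terminal chain. Its first multiplicity makes the sum over all neighbors of the node divisible by $pNq$.
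\end{enumerate}
\end{defn}

Exact forms have no simple poles, and logarithmic forms have only simple poles. So the end discs are the minimal cluster discs, and every root lies in one. The chains in (b) correspond to the shortest $N$-paths of \cite[Appendix A]{OW}.

\begin{thm}\label{Tclass}
Let $L/K$ be cyclic of degree $p$, and let $m\ge1$. Consider graphs in which no node has multiplicity divisible by $p^2$. Such a graph belongs to the minimal resolution of a strict $\Gal(L/K)$-quotient singularity with jump $m$ if and only if it is $\GG(\Phi)$ for an admissible polynomial $\Phi$ of degree $m+1$.
\end{thm}

Necessity follows from Lemma~\ref{Lwild} and Proposition~\ref{Ptame} below. Sufficiency follows from Propositions~\ref{Ptame} and~\ref{Pexist}.

\subsection{The tree of an action}
Fix a strict action with jump $m$. For $a\in L_N$ with $v(a)>0$, we apply \S\ref{Spoly} to the marked ring $(\OO_{L_N}[[T]],G,\pi^{1/N})$, with $w=T-a$ and $\beta=N\rho$. By Lemma~\ref{Lorderp}(i), the trace polygon is $N(p-1)$ times
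\[
\iota=\min\bigl(s,\ v_{\DD(a,\rho)}(f_a)-\rho\bigr),\qquad f_a=\sigma w-w .
\]
Where this is positive we have $\beta<b$. It depends only on the disc, because a change of center changes $f_a$ by an element of valuation at least $\rho+s$. From now on, slopes are those of $\iota$.

A modification of $\Spec B$ is the quotient by $\Gal(L_N/L)$ of its normalization over $L_N$. So its completed local ring at a point given by an annulus or a residue class with exactly $N$ conjugates can be computed over $L_N$, together with the action of $\sigma$.

For a tame disc with $\iota>0$, define $h\in k[\tau]$ by
\[
\sigma\tau-\tau\equiv\epsilon\,\pi^{\iota-s}h(\tau)
\]
modulo terms of valuation greater than $\iota$. If $\iota$ has slope $j\ge1$ just before the disc, then $\deg h=j+1$. The form $\omega=d\tau/h$ does not depend on the center.

\begin{lem}\label{Lforms}
Suppose $h\ne0$. For $c\in k$, let $\Lambda_c$ be the first lattice in the class $\tau=c$, for the parameters $\pi^{1/N'}$ and $\tau-[c]$, where $\tau$ is defined over $L_{N'}$.
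\begin{enumerate}[(i)]
\item If $\iota<s$ or $h(c)\ne0$, then $\Lambda_c=\ZZ\times p\ZZ$ and the slope in this class is $\ord_ch-1$.
\item If $\iota<s$, then $\omega$ is exact.
\item If $\iota=s$, then $\omega$ is logarithmic. At a pole $c$ with residue $r$, we have $\Lambda_c=\{\lambda: r\lambda_1+N'\lambda_2\equiv0\bmod p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Lemma~\ref{Lorderp}(i). For (ii), $(\sigma-1)^p$ lies in $p(\sigma-1)\ZZ[\sigma]$, and $v(p)>(p-1)\iota$. So $\theta=h\,d/d\tau$ satisfies $\theta^p=0$. Let $i$ be maximal with $\theta^i\tau\ne0$. Then $y=\theta^{i-1}\tau/\theta^i\tau$ satisfies $\theta y=1$, that is, $\omega=dy$.

For (iii), let $h(c)=0$. Then $\sigma z^\lambda/z^\lambda-1$ equals $\epsilon(\lambda_1/N'+\lambda_2h'(c))$ up to terms of higher value. By Lemma~\ref{Lorderp}(i), $\Lambda_c$ is the kernel of this linear form. It has index $p$, so $h'(c)\in\mathbb{F}_p$. If $h'(c)=0$, some invariant reduces to a local parameter at $c$. This is impossible, since $\theta$ kills the reductions of invariants. So the poles of $\omega$ are simple, with residues $r=1/h'(c)\in\mathbb{F}_p^\times$.
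\end{proof}

Start at $\DD(0,0)$, where $\iota=0$ and the slope is $m$. Given a residue class with $N$ conjugates and slope $j\ge1$, choose a center $a\in L_N$ and go to the first corner of $\iota$. If the depth there is not in $\ZZ_{(p)}$, we call the action \emph{wildly branched} and stop. If $\iota=s$ there, this path ends. Otherwise we continue in the class of each zero of $h$. By exactness, the slope there is positive and prime to $p$.

If $h$ has several zeros, the slope drops. If it has only one, that zero is nonzero and Galois invariant, so the depth lies in $\frac1N\ZZ$ and $N$ does not change. Since $\iota\le s$, the process is finite. Unless the action is wildly branched, we call the set of discs found at which $h$ has at least two zeros the \emph{tree of the action}. It is Galois stable.

\begin{lem}\label{Lwild}
If the action is wildly branched, then $m\ge p-1$ and some node has multiplicity divisible by $p^2$.
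\end{lem}

\begin{proof}
Let the corner have depth $\rho$, with $N\rho=r/q$ and $p\mid q$. As the incoming slope $j$ is prime to $p$, we cannot have $\iota=s$ there. So the leading form of $f_a$ is not a monomial. Its exponents are at most $j+1\le m+1$ and differ by multiples of $q$. Hence $m\ge p-1$.

We use the following observation. Let $E_\beta$, in any marked ring with group $G$, have ramification index $p$. Take a monomial $z^\lambda$ with $\lambda_2\ge0$ whose $v_\beta$-value is not that of an invariant. By Lemma~\ref{Lorderp}(i), the slope at every point of $E_\beta$ is the slope of $\sigma z^\lambda/z^\lambda-1$. If the leading form of this element is a monomial, the slopes to the left and right of $\beta$ agree. If it is not, the slope is positive at one of its nonzero roots.

At our corner the incoming lattice is $\ZZ\times p\ZZ$ and $p\mid q$, so the ramification index is $p$. The observation, with $z^\lambda=w$, gives a point $Q$ of positive slope, at which $\pi$ has multiplicity $Nq$. Apply Construction~\ref{Constr} at $Q$, and let $E$ be an extracted curve beyond which nothing is extracted. Its incoming slope is positive, and all its other slopes are at most $0$. By the observation, $E$ has ramification index $1$. So its image has multiplicity $p\ord_E\pi$, which is divisible by $p^2$. By Proposition~\ref{Pchi} and Lemma~\ref{Lbranch}, the branch beginning at this image contains a node. Only the image itself can be that node.
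\end{proof}

\begin{prop}\label{Ptame}
If the action is not wildly branched, its tree is the set of cluster discs of an admissible $\Phi$ of degree $m+1$, with the same forms $\omega$. The graph of the minimal resolution is $\GG(\Phi)$.
\end{prop}

\begin{proof}
In each disc of the tree with $\iota=s$, choose one point in the class of each pole of $\omega$, in a Galois equivariant way. Let $\Phi$ have these points as roots, and let its leading coefficient lift the lowest coefficient of $\sigma T-T\bmod\pi$. By induction from the ends, each disc of the tree contains $\deg h$ roots, distributed as the zeros of $h$. Along each edge, taking the center in the inner disc, both $f_a$ and $\Phi$ have one dominant monomial, of the same degree. By induction from the root, these monomials agree to leading order. So $\Phi$ has the same $\iota$ and $\omega$ as the action, and it is admissible by Lemma~\ref{Lforms}.

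Extract the cluster discs. Along an edge with $N$ conjugates, $\iota$ is linear and less than $s$, so $\Lambda=\ZZ\times p\ZZ$. Also $t$ has order $pN$ in $\pi^{1/N}$. Proposition~\ref{Ptoric}(a) gives parts (a) and (b) of Definition~\ref{Dadm}.

In a residue class that contains no cluster disc the slope is at most $0$, so Proposition~\ref{Ptoric}(b) applies. For a non-central class use Lemma~\ref{Lforms} with $N'=Nq$. If the class is not a pole, the quotient is regular. At a pole with residue $r$ we have $\Lambda^\vee=\ZZ^2+\ZZ\cdot\frac1p(r,N')$. The first new vector of the chain is $\frac1p(x,1)$, with $0<x<p$ and $N'x\equiv r\pmod p$. Its multiplicity is $N'x$, which gives (c).

A central class without cluster discs gives at most one chain, determined by \eqref{Eself}. This chain is not empty. Indeed, the non-central outward neighbors have multiplicity divisible by $Nq$, whereas the neighbor toward the root has multiplicity $pNx$ with $x$ prime to $q$. This gives (d).

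Each cluster disc thus has valency at least $3$, and all other exceptional curves have self-intersection at most $-2$. So the resolution is minimal.
\end{proof}

\subsection{Patching}
Let $\Phi$ be admissible. Choose $L'\subset\tilde L$ finite over $L$ and containing its roots, and put $\OO=\OO_{L'}$. Let $\DD$ be a cluster disc of depth $\rho$, with stabilizer $\Gamma\subset\Gal(L'/L)$, a center $a$ fixed by $\Gamma$, and a parent of depth $\rho_0$. Put $w=(T-a)/\pi^{\rho_0}$ and $w'=1/\tau$. Braces denote $\pi$-adic completion. By an \emph{action} we now mean a $\sigma$-semilinear automorphism of order $p$ commuting with $\Gamma$.

We use two configurations $R_1,R_2\subset\RR$.
\begin{enumerate}[(A)]
\item $R_1=\OO\{\tau\}$, $R_2=\OO[[w,w']]/(ww'-\pi^{\rho-\rho_0})$ and $\RR=\OO[[w']]\{1/w'\}$. Here $R_1\cap R_2=\OO[[w]]$.
\item $R_1=\OO\{\tau,1/\prod_c\tau_c\}$, $R_2=\prod_c\OO[[\tau_c]]$ and $\RR=\prod_c\OO[[\tau_c]]\{1/\tau_c\}$, where $\tau_c=\tau-[c]$ and $c$ runs over the poles of $\omega_\DD$. Here $R_1\cap R_2=\OO\{\tau\}$.
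\end{enumerate}
An action on a factor of $\RR$ which is the identity modulo $\mm_\OO$ has invariants $(\iota,\omega)$, defined as before.

Call an element $y$ of $R_1$, or of a factor of $\RR$, \emph{\'etale} if its derivative is a unit. Let $y$ be \'etale and $y'\equiv y\bmod\mm_\OO$. By Hensel's lemma, each element of $G$ has a unique extension to a continuous automorphism which is the identity modulo $\mm_\OO$ and sends $y$ to $y'$.

\begin{lem}\label{Lglue}
Let $\sigma_1,\sigma_2$ be actions on $R_1,R_2$ with the same invariants $(\iota,\omega)$ on each factor of $\RR$, where $0<\iota\le s$. After conjugating each $\sigma_i$ by a $\Gamma$-equivariant $\OO$-automorphism of $R_i$ which is the identity modulo $\mm_\OO$, they agree on $\RR$. They then define an action on $R_1\cap R_2$.
\end{lem}

\begin{proof}
We first conjugate the two actions on $\RR$. It suffices to treat one factor in each $\Gamma$-orbit, with its stabilizer, so assume there is one factor. We work in the field of $\Gamma$-invariants. By Lemma~\ref{Lorderp}(ii), passing to this field does not change $\iota$.

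Suppose that $\gamma\ne1$ has norm $1$ for $\sigma_i$ and $v(\gamma-1)>\iota$. By Hilbert's Theorem 90, $\gamma=\sigma_ig/g$. By Lemma~\ref{Lorderp}(i), $\nu(g)\in\Lambda$. After dividing by an invariant, $g=1+g'$ with $\nu(g')>0$ and $\nu(g')\notin\Lambda$. The same lemma then gives
\begin{equation}\label{EH90}
v(g-1)=v(\gamma-1)-\iota .
\end{equation}

There is a $\Gamma$-invariant unit $U_1$ with $\sigma_1U_1=(1+\epsilon)U_1$. If $\iota<s$, we get it from \eqref{EH90}, in the form $U_1=1+\pi^{s-\iota}y_1$. If $\iota=s$, the residue extension has degree $p$, so we can divide $\pi$ by an invariant of the same valuation; in this case put $y_1=U_1$. In both cases the equation shows that $y_1$ is \'etale.

The element $\gamma=(1+\epsilon)U_1/\sigma_2U_1$ has norm $1$ for $\sigma_2$, and $v(\gamma-1)>s$. By \eqref{EH90}, there is a solution $U_2$ of $\sigma_2U_2=(1+\epsilon)U_2$ whose corresponding $y_2$ is congruent to $y_1$. Let $\phi$ be the $\OO$-automorphism with $\phi(y_1)=y_2$. By uniqueness, $\phi$ commutes with $\Gamma$ and $\phi\sigma_1\phi^{-1}=\sigma_2$.

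It remains to write $\phi=\phi_2^{-1}\phi_1$, with $\phi_i$ an automorphism of $R_i$. Modulo each successive power of $\mm_\OO$, this amounts to splitting a vector field on $\RR/\mm_\OO\RR$ as a sum. In (A), every vector field is the sum of one in $k[\tau]\,d/d\tau$ and one in $k[[w']]\,w'd/dw'$. The latter gives an automorphism of $R_2$ multiplying $w'$ by a unit and $w$ by its inverse. In (B), use partial fractions. The splittings and their lifts can be made equivariant, as $p\nmid|\Gamma|$. The successive corrections converge $\pi$-adically.
\end{proof}

\begin{prop}\label{Pexist}
There is a strict action on $B$ with jump $m$ which is not wildly branched, and whose tree is isomorphic to the tree of cluster discs of $\Phi$. The isomorphism respects depths, Galois actions, and the poles and residues on end discs.
\end{prop}

\begin{proof}
Starting from the end discs, we construct for each $\DD$ an action on the closed disc $\OO\{\tau\}$ with invariants $(\iota_\DD,\omega_\DD)$. We then construct an action on the open disc $\OO[[w]]$ whose invariants at the boundary are those of the parent. Every new piece is defined by an equation
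\begin{equation}\label{EU}
\sigma U=(1+\epsilon)U .
\end{equation}
Since $1+\epsilon$ has norm $1$, uniqueness of the solution gives $\sigma^p=1$ each time. It also shows that $\sigma$ commutes with $\Gamma$, provided $U$ is an eigenfunction of $\Gamma$.

\emph{End discs.} Let $U=\prod_c\tau_c^{r_c}$, where the positive integers $r_c$ lift the residues and are constant on $\Gamma$-orbits. Put $P=\prod_c\tau_c$, and look for $\sigma\tau=\tau+\epsilon Pg$. Equation \eqref{EU} reads
\[
\prod_c(1+\epsilon gP/\tau_c)^{r_c}=1+\epsilon .
\]
After subtracting $1$ and dividing by $\epsilon$, it reduces to $g\sum_cr_cP/\tau_c=1$. The sum reduces to a nonzero constant, since $\omega_\DD$ has no finite zero. Hensel's lemma gives $g\in\OO\{\tau\}$, and the invariants are $(s,\omega_\DD)$. Uniqueness holds because $U$ is \'etale once $P$ is inverted.

\emph{Other closed discs.} In configuration (B), lift a primitive of $\omega_\DD$ to an \'etale element $y\in R_1$, and put $U=1+\pi^{s-\iota_\DD}y$. The form $\epsilon\,dT/\Phi$ is Galois invariant, so by averaging we can make $U$ invariant under $\Gamma$. Then \eqref{EU} defines an action on $R_1$ with invariants $(\iota_\DD,\omega_\DD)$. On $R_2$, take the actions already constructed on the open discs, transported by $\Gamma$. Apply Lemma~\ref{Lglue}.

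\emph{Open discs.} Let $\DD$ contain $j+1$ roots, and let $\iota_0=\iota_\DD-j(\rho-\rho_0)$ be the invariant of the parent. At $w'=0$, the form $\omega_\DD$ vanishes to order $j-1$. Discarding $p$-th powers, we can write it as $dy_1$, or as $d\log(1+y_1)$ for an end disc, with $y_1\in w'^jk[[w']]^\times$. In particular $p\nmid j$. Likewise the form of the parent is $dy_0$, with $y_0\in w^{-j}k[[w]]^\times$. The leading coefficients of $y_0$ and $y_1$ agree, since both come from the dominant monomial of $\Phi$ on the edge. If the parent is $\DD(0,0)$, let $y_0$ be the monomial in $w^{-j}$ with this coefficient.

In configuration (A), choose $V\in R_2^\times$ reducing to $w^jy_0$ and $w'^{-j}y_1$ on the two branches. Put $U=1+\pi^{s-\iota_\DD}w'^jV$. By averaging (multiplicatively for $1+y_1$ on an end disc), we can make $U$ invariant under $\Gamma$. In the coordinates $w'V^{1/j}$ and $wV^{-1/j}$, equation \eqref{EU} says that $\sigma$ multiplies the $j$-th power of the first coordinate by a given element of $1+\pi^{\iota_0}w^jR_2^\times$. Taking the $j$-th root congruent to $1$ defines an action on $R_2$. For this action, $\iota$ is linear of slope $j$ on the annulus, and the invariants at both ends are as required. Glue it to the closed disc by Lemma~\ref{Lglue}.

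The conjugations in Lemma~\ref{Lglue} are equivariant, and they preserve the invariants at the boundary. They move the discs constructed earlier, but preserve depths, inclusions, the function $\iota$ and the residues.

For the largest cluster disc we have $\Gamma=\Gal(L'/L)$, $\rho_0=\iota_0=0$ and $j=m$. So the last step gives an action on $\OO[[T]]$ with jump $m$, and it descends to $B$.
\end{proof}

The graph $\GG(\Phi)$ depends only on the data preserved in Proposition~\ref{Pexist}, so Theorem~\ref{Tclass} is proved.

\subsection{Small jumps and examples}

\begin{cor}\label{Csmall}
Let $m\le p-2$, $g=\gcd(m,s)$ and $q=m/g$. Take a logarithmic form
\[
\sum_{i=0}^gr_i\,\frac{d\eta}{\eta-c_i},\qquad r_i\in\mathbb{F}_p^\times,\quad \sum r_i=0,
\]
with distinct poles $c_i\in k$ and no finite zero. Attach to it the following graph.
\begin{itemize}
\item It has one node, of multiplicity $pq$.
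\item The chain from the root to the node has multiplicities $px$, where $(x,y)$ runs through the chain of $([0,ps/m],\ZZ^2)$.
\item It has $g+1$ terminal chains. Their first multiplicities $0<M_i<pq$ satisfy $M_i\equiv r_i\pmod p$, together with $q\mid M_i$ for $i\ge1$ and $(s/g)M_0\equiv-1\pmod q$.
\end{itemize}
These are exactly the graphs of the minimal resolutions of strict $\Gal(L/K)$-quotient singularities with jump $m$. In particular, each such singularity is the specialization of a $K$-rational point.
\end{cor}

\begin{proof}
By Lemma~\ref{Lwild}, no action is wildly branched. Next, an exact form $d\tau/h$ with $\deg h\le p$ has only one pole, as observed in \cite{GM}. Otherwise it would have a primitive of degree at most $\deg h-2<p$ vanishing at $\infty$. This primitive would have to vanish there to order $\deg h-1$, which exceeds its degree.

So an admissible $\Phi$ has a single cluster disc, an end disc of depth $s/m$ with $N=1$. Its form can be any logarithmic $d\tau/h$ with $\deg h=m+1$ that is invariant under the $q$-th roots of unity. To realize such a form, lift $h$ with Teichm\"uller roots and take $\Phi=\epsilon\pi^{s/m}h(T/\pi^{s/m})$. These forms are the pullbacks under $\eta-c_0=\tau^q$ of those in the statement.

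The graph is now given by Definition~\ref{Dadm}. The neighbor $(x,y)$ of the node toward the root satisfies $px(s/g)-yq=1$, and the congruences for $M_0$ follow. As $M_0$ is prime to $pq$, its chain ends in a component of multiplicity $1$. This component carries the specialization of a $K$-point.
\end{proof}

If $\gcd(m,s)=1$, the residues are $(r,-r)$ with $r\in\mathbb{F}_p^\times$ arbitrary. For $g>1$, the possible residues are those studied in the local lifting problem; see \cite[\S4.1]{BW}.

\begin{rem}\label{Rrational}
Let $2\le m\le p-2$ and $m\mid s$, and take the form $d\log(1-\eta^{-m})$. The node $E$ has $E^2=-2$ and meets $m+2$ other exceptional curves. The sum of $E$ and the reduced exceptional divisor has arithmetic genus $m-1>0$. So this singularity is not rational, in contrast with \cite[Corollary 4.13]{OW}.
\end{rem}

\begin{example}\label{Ewild}
The range in Corollary~\ref{Csmall} is optimal for odd $p$. Let $K$ have characteristic $p\ge3$, let $s=p+1$, and put
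\[
B=\OO_L[[T,z]]/(T^p-z^{p-1}T-z-t)\cong\OO_L[[T]],\qquad\sigma T=T+z,\quad\sigma z=z .
\]
The jump is $p-1$. A $K$-point would give $a\in\mm_L$ and $z\in\mm_K$ with $\sigma a-a=z$ and $v(z)=v(a^p-t)$. If $v(a)=1$, then $v(z)=s+1$ is prime to $p$, which is impossible for $z\in K$. If $v(a)\ge2$, then $v(z)=p<v(\sigma a-a)$. So there is no $K$-point.

For an action with $m=p-1$ that is not wildly branched, the proof of Corollary~\ref{Csmall} still produces a $K$-point. Hence this example has a node of multiplicity divisible by $p^2$.
\end{example}

\begin{example}\label{Esharp}
Let $p=2$ and $m=2l-1$, and let $s$ be large. For $1\le i\le l$, put $a_i=\pi^i$ and $b_i=\epsilon/\prod_{j\ne i}(a_i-a_j)^2$. Let
\[
\Phi=\prod_{i=1}^l(T-a_i)(T-a_i-b_i).
\]
On the $l-1$ cluster discs $\DD(0,i)$, $1\le i<l$, the form is $d\tau$ divided by a square, hence exact. On the $l$ cluster discs $\DD(a_i,v(b_i))$, it has two simple poles with residue $1$. So $\Phi$ is admissible, and $\GG(\Phi)$ has $m$ nodes. This attains the bound of Theorem~\ref{Tnodes}.
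\end{example}

\end{document}
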